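\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[american]{babel}

\title[A short proof of an addition theorem]{A short proof of Balandraud's addition theorem in $\mathbb{Z}/p\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{abstract}
This article gives a short proof of Balandraud's theorem: a set $A\subset\Zp$ with $A\cap(-A)=\emptyset$ has at least
\[\min\left\{p,1+\frac{|A|(|A|+1)}{2}\right\}\]
subsums, and at least $\min\{p,|A|(|A|+1)/2\}$ non-trivial subsums. The proof needs only Vandermonde's determinant and the binomial formula. It uses neither the Combinatorial Nullstellensatz nor an interpolation formula, and the binomial determinants of the original proof are replaced by one coefficient of $(1+2T)^{|A|}$. Selfridge's conjecture on zero-sum free sets follows from a part of the argument in which even this coefficient plays no role.
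\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime number. An addition theorem in $\Zp$ bounds from below the number of sums that can be formed from given sets. The Cauchy--Davenport theorem says that two non-empty sets $A$ and $B$ produce at least $\min\{p,|A|+|B|-1\}$ sums $a+b$. Dias da Silva and Hamidoune \cite{DH} showed that the sums of $h$ distinct elements of $A$ take at least $\min\{p,h(|A|-h)+1\}$ values, and Alon, Nathanson and Ruzsa \cite{ANR} recovered this bound by the polynomial method. Here the number of terms is left free.

\begin{defi}
For a finite subset $A$ of an abelian group, the sets of subsums and of non-trivial subsums are
\[\Sigma(A)=\Big\{\sum_{x\in I}x\ \Big|\ I\subset A\Big\},\qquad
\Sigma^*(A)=\Big\{\sum_{x\in I}x\ \Big|\ I\subset A,\ I\neq\emptyset\Big\}.\]
We say that $A$ is zero-sum free when $0\notin\Sigma^*(A)$.
\end{defi}

For $A\subset\Zp$ with $A\cap(-A)=\emptyset$, Olson \cite{Ol} obtained a quadratic lower bound on $|\Sigma(A)|$, valid until about half of the group is covered. The sharp result, attained by $A=\{1,\dots,d\}$, is the following.

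\begin{theo*}[Balandraud \cite{B1}]
If $p$ is an odd prime and $A\subset\Zp$ is disjoint from $-A$, then
\begin{align}
|\Sigma(A)| & \geqslant\min\left\{p,1+\frac{|A|(|A|+1)}{2}\right\},\label{all}\\
|\Sigma^*(A)| & \geqslant\min\left\{p,\frac{|A|(|A|+1)}{2}\right\}.\label{star}
\end{align}
\end{theo*}

In the earlier proofs, the work lies in showing that one prescribed coefficient is not zero modulo $p$. In \cite{B1}, the Combinatorial Nullstellensatz \cite{Al} is applied to a product of nested sets, and the coefficient is found by evaluating a two-parameter family of the binomial determinants of Gessel and Viennot \cite{GV}. Balandraud's second proof \cite{B2}, the simplest we know of, avoids this evaluation and also treats subsums with a minimum number of terms. After applying the Nullstellensatz, it builds a second polynomial and a second product of nested sets from an arithmetic progression, shows that exactly one point of this product is not a zero of the polynomial, and concludes with the coefficient formula of Karasev--Petrov and Laso\'n \cite{KP,La}. Inequality \eqref{all} is also a case of the signed Erd\H{o}s--Heilbronn theorem of Feh\'er and Nagy \cite[Section 6]{FN}, who use equivariant localization and the degrees of Schubert varieties.

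The proof given here prescribes no coefficient. It only requires that a certain derivative of a Vandermonde determinant is not the zero polynomial, and this can be read off from the factorization of the determinant. We keep from \cite{B1} the passage from subsums to signed sums and the polynomial $\prod(X_j^2-X_i^2)$, and from \cite{ANR} the use of a polynomial vanishing on all the sums.

The first section proves that the derivative is not zero. The second relates it to a sum over signed permutations and proves the theorem. The third contains two applications to zero-sum free sets. No result from the references is used in the proofs.

\section{A Vandermonde determinant}

In this section and the next, $p$ is an odd prime, $d\geqslant0$ is an integer with $2d<p$, and $N=d(d+1)/2$. Polynomials have coefficients in $\Zp$. We consider
\[\Delta=\det\big(X_i^{2j}\big)_{0\leqslant i,j\leqslant d}=\prod_{0\leqslant i<j\leqslant d}(X_j-X_i)(X_j+X_i),\]
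which is homogeneous of degree $2N$ and has degree $2d$ in each variable. Let $\partial_i$ be the formal derivative with respect to $X_i$, and let $D=\partial_0+\dots+\partial_d$.

\begin{lem}\label{deriv}
If $N-d\leqslant m\leqslant N$ and $m<p$, then $D^m\Delta\neq0$.
\end{lem}

\begin{proof}
Put $V=\prod_{i<j}(X_j-X_i)$ and $G=\prod_{i<j}(X_j+X_i)$. The derivation $D$ kills each $X_j-X_i$, so $D^m\Delta=V\cdot D^mG$. By the chain rule, the value of $D^mG$ at $(1,0,\dots,0)$ is the $m$-th derivative at $T=0$ of
\[G(1+T,T,\dots,T)=(1+2T)^d\,(2T)^{N-d}.\]
This value is $m!\,2^m\binom{d}{N-m}$, which is not zero because $m<p$ and $d<p$.
\end{proof}

\section{The addition theorem}

Let $a_0,\dots,a_d\in\Zp$ have pairwise distinct squares, and let $\mathfrak{S}$ be the group of permutations of $\{0,\dots,d\}$. For a polynomial $f(X_0,\dots,X_d)$, we set
\[L(f)=\sum_{\sigma\in\mathfrak{S}}\ \sum_{\epsilon\in\{\pm1\}^{d+1}}\sign(\sigma)\,f\big(\epsilon_0a_{\sigma(0)},\dots,\epsilon_da_{\sigma(d)}\big),\]
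and we write $f(\partial)$ for the operator $f(\partial_0,\dots,\partial_d)$.

The next identity is classical in characteristic zero. It describes the lowest term of the alternating sum in Weyl's character formula; see \cite{St} for the related theory of reflection groups. Its analogue without signs is used, and differentiated, in \cite[Section 4]{FN} to study the sums $\sum u_ia_{\sigma(i)}$. Differential operators are also applied to sumsets in \cite{Lu,RR}.

\begin{lem}\label{alt}
If $\deg f<2N$, then $L(f)=0$. Moreover, there is a constant $c\neq0$ such that
\[L(f)=c\cdot\big(f(\partial)\Delta\big)(0)\qquad\text{whenever }\deg f\leqslant2N.\]
\end{lem}

\begin{proof}
By linearity, we may take $f=X_0^{e_0}\cdots X_d^{e_d}$. Then, with the convention $0^0=1$,
\[L(f)=\det\big(a_j^{e_i}\big)\prod_{i=0}^d\big(1+(-1)^{e_i}\big).\]
This vanishes unless the $e_i$ are even and pairwise distinct, which requires $\deg f\geqslant0+2+\dots+2d=2N$. The first assertion follows.

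Now let $\deg f\leqslant2N$. The number $(f(\partial)\Delta)(0)$ is $\prod e_i!$ times the coefficient of $f$ in $\Delta$. If there is $\tau\in\mathfrak{S}$ with $e_i=2\tau(i)$ for all $i$, we get
\[L(f)=\sign(\tau)\,2^{d+1}\Delta(a_0,\dots,a_d),\qquad \big(f(\partial)\Delta\big)(0)=\sign(\tau)\prod_{i=0}^d(2i)!.\]
Otherwise both numbers are zero. So we can take $c=2^{d+1}\Delta(a_0,\dots,a_d)/\prod(2i)!$, which is defined since $2d<p$ and is not zero since the $a_i^2$ are distinct.
\end{proof}

\begin{theo}\label{main}
Inequalities \eqref{all} and \eqref{star} hold for every odd prime $p$ and every $A\subset\Zp$ such that $A\cap(-A)=\emptyset$.
\end{theo}

\begin{proof}
Write $A=\{2a_1,\dots,2a_d\}$ with $d=|A|$, and put $a_0=0$. By hypothesis the $2d+1$ residues $0,\pm a_1,\dots,\pm a_d$ are distinct. Hence $2d<p$ and $a_0^2,\dots,a_d^2$ are distinct. Let
\[S=X_0+\dots+X_d+a_1+\dots+a_d.\]
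At each point $(\epsilon_0a_{\sigma(0)},\dots,\epsilon_da_{\sigma(d)})$, the value of $S$ is the sum of those elements $2a_j$ of $A$ for which $a_j$ carries the sign $+$.

\smallskip
\emph{Proof of \eqref{all}.} If $d(d-1)/2\geqslant p$, deleting an element of $A$ does not change the right-hand side of \eqref{all}. We may therefore assume that $N-d=d(d-1)/2<p$, so that Lemma \ref{deriv} applies to $m=\min\{p-1,N\}$. Choose any monomial $M=X_0^{b_0}\cdots X_d^{b_d}$ whose coefficient $\lambda$ in $D^m\Delta$ is not zero. It has degree $2N-m$, and $b_i\leqslant2d<p$ for all $i$.

Suppose that $|\Sigma(A)|\leqslant m$. Then some monic polynomial $P$ of degree $m$ vanishes on $\Sigma(A)$, and every term of the sum $L(M\cdot P(S))$ is zero. But $M\cdot P(S)$ differs from $M\cdot(X_0+\dots+X_d)^m$ by terms of degree less than $2N$, so Lemma \ref{alt} gives
\[L\big(M\cdot P(S)\big)=c\cdot\big(M(\partial)D^m\Delta\big)(0)=c\,\lambda\,b_0!\cdots b_d!\neq0.\]
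This contradiction shows that $|\Sigma(A)|\geqslant m+1$.

\smallskip
\emph{Proof of \eqref{star}.} We return to an arbitrary $A$ satisfying the hypothesis. If $0\in\Sigma^*(A)$, then $\Sigma^*(A)=\Sigma(A)$ and \eqref{all} suffices. Otherwise $Q(T)=\prod_{s\in\Sigma^*(A)}(T-s)$ satisfies $Q(0)\neq0$. Take
\[f=Q(S)\,X_1X_2^2\cdots X_d^d.\]
A term of $L(f)$ vanishes unless $a_1,\dots,a_d$ all carry the sign $-$, and in that case $S=0$. The sign of $a_0=0$ is free, so
\[L(f)=2\,Q(0)\det\big((-a_j)^i\big)_{0\leqslant i,j\leqslant d}=2\,Q(0)\prod_{0\leqslant i<j\leqslant d}(a_i-a_j)\neq0.\]
By Lemma \ref{alt}, $2N\leqslant\deg f=|\Sigma^*(A)|+N$, that is, $|\Sigma^*(A)|\geqslant N$.
\end{proof}

\begin{rem}
When the Nullstellensatz is used as in \cite{B1,B2}, the sizes of the nested sets select the coefficient to be studied, and these sets have to be adjusted once $N\geqslant p$. Above, any monomial of $D^m\Delta$ will do, and we never need to know which ones occur. This is why a single evaluation is enough in Lemma \ref{deriv}, and why the ranges $N<p$ and $N\geqslant p$ are handled together.
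\end{rem}

\section{Applications}

\subsection{Zero-sum free sets in odd characteristic}

For large $d$, the least number of non-trivial subsums of a zero-sum free set of size $d$ in a finite abelian group is $\lfloor d^2/2\rfloor+1$, by recent work of Han, Liu and Zhong \cite{Li,HLZ}. In an elementary abelian group of odd order, the last step of our proof gives the bound $d(d+1)/2$ for every $d$.

\begin{prop}\label{field}
If $p$ is an odd prime and $A\subset(\Zp)^r$ is zero-sum free, then
\[|\Sigma^*(A)|\geqslant\frac{|A|(|A|+1)}{2}.\]
\end{prop}

\begin{proof}
Identify the group with the field of order $p^r$. Since $p$ is odd and $A$ is zero-sum free, $A\cap(-A)=\emptyset$. The zero-sum free case in the proof of \eqref{star} uses only the first assertion of Lemma \ref{alt}, whose proof is valid over any field and for any $d$. It therefore applies without change.
\end{proof}

\subsection{Selfridge's conjecture}

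Selfridge conjectured in 1976 that no zero-sum free subset of $\Zp$ is larger than the longest zero-sum free interval $\{1,\dots,k\}$; see \cite{EG}. This was proved for all primes in \cite{B1}, where the earlier partial results are surveyed. The proof below does not depend on Lemma \ref{deriv}.

\begin{theo}[Balandraud \cite{B1}]
For every prime $p$, the largest size of a zero-sum free subset of $\Zp$ is
\[k=\max\left\{n\geqslant0\ \Big|\ \frac{n(n+1)}{2}<p\right\}.\]
\end{theo}

\begin{proof}
The non-trivial subsums of $\{1,\dots,k\}$ lie between $1$ and $p-1$, so this set is zero-sum free. Conversely, let $A$ be zero-sum free. If $p=2$, then $|A|\leqslant1=k$. If $p$ is odd, Proposition \ref{field} gives $|A|(|A|+1)/2\leqslant|\Sigma^*(A)|\leqslant p-1$, whence $|A|\leqslant k$.
\end{proof}

\end{document}
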